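\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Weighted $\infty$-Willmore Surfaces without $L^p$ Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gallagher and Moser showed that a sphere of fixed area which minimises, or pseudo-minimises, the weighted mean curvature $\xi H$ in $L^\infty$ solves a second-order PDE system, and that $\xi H$ takes at most three values, provided that the energy is small. We give a short proof by linearising at the given surface and separating a point from a convex set in the finite-dimensional cokernel. The proof needs no energy bound, applies in every genus, and identifies the zeroth-order coefficient of the system, previously obtained only as a weak limit.
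\end{abstract}

{\small\textbf{\textit{MSC---}} 49Q10, 49K20, 53A05, 53C42}

\section{Introduction}

The Willmore energy $\int_\Sigma H^2\dd\mu$ measures the bending of an immersion $f\colon\Sigma\to\R^3$ on average. Here $H=(\kappa_1+\kappa_2)/2$ is the mean curvature and $\mu$ is the induced measure. If one measures the largest value of $|H|$ instead, the functional is no longer differentiable, and a substitute for the Euler--Lagrange equation has to be found.

The usual source of such a substitute is the limit $p\to\infty$ of the corresponding $L^p$ problems. This method was applied to the Gauss curvature in \cite{MS} and to the curvature of curves in \cite{Moser}. Gallagher and Moser \cite{GM} applied it to the mean curvature (see also the thesis \cite{Gal}), and their main theorem is the subject of this paper. A system of the same type was later derived for semilinear elliptic operators satisfying a global a priori estimate \cite{KM}. Recently Katzourakis \cite{Kat} has obtained approximation-free optimality conditions, in the form of inequalities, for supremal functionals on $W^{k,\infty}$. The surfaces considered below need not have bounded second derivatives.

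The setting is as follows. Let $\Sigma$ be a closed, connected, oriented surface, and fix a number $A>0$ and a weight
\begin{equation}\label{eq:weight}
\xi\in C^1(\R^3),\qquad \xi>0.
\end{equation}
As in \cite{GM}, a \emph{$W^{2,q}$ immersion} is a $C^1$ immersion which near each point is the graph of a $W^{2,q}$ function over its tangent plane; the parametrisation plays no role. Writing $\mathcal{A}$ for the area, we set
\[
\mathcal{G}=\{f\colon\Sigma\to\R^3 \,:\, f\text{ is a $W^{2,q}$ immersion for all }q<\infty,\ H\in L^\infty,\ \mathcal{A}[f]=A\}
\]
and $\mathcal{M}_\infty[f]=\norm{\xi H}_{L^\infty}$. In such expressions $\xi$ and its gradient $D\xi$ are evaluated along the immersion. The next definition is taken from \cite{GM}, where $\Sigma$ is the sphere. It covers all minimisers of $\mathcal{M}_\infty$.

\begin{defn}\label{def:W}
We call $f\in\mathcal{G}$ an $\infty$-Willmore surface if, for some $M>0$, every $\tilde f\in\mathcal{G}$ with induced measure $\tilde\mu$ satisfies
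\[
\mathcal{M}_\infty[f]\le \mathcal{M}_\infty[\tilde f]+\frac{M}{2A}\int_\Sigma \dist(\tilde f(x),f(\Sigma))^2\dd\tilde\mu .
\]
\end{defn}

We prove the following.

\begin{thm}\label{thm:main}
Let $\xi$ satisfy \eqref{eq:weight}, and let $f$ be an $\infty$-Willmore surface with unit normal $\nu$, Gauss curvature $K$ and Laplace--Beltrami operator $\Delta$. Put
\[
h=\norm{\xi H}_{L^\infty},\qquad Q=2H^2-K+\frac{H\,D\xi\cdot\nu}{\xi}\in\bigcap_{q<\infty}L^q(\Sigma).
\]
Then $h>0$, and the following hold.

\noindent 1) There are $w\in\bigcap_{q<\infty}W^{2,q}(\Sigma)\setminus\{0\}$ and $\lambda\in\R$ such that, almost everywhere,
\begin{align}
\tfrac12\Delta w+Qw&=\lambda H,\label{eq:main1}\\
hw&=|w|\,\xi H.\label{eq:main2}
\end{align}
2) Up to null sets, $\xi H=h$ on $\{w>0\}$, $\xi H=-h$ on $\{w<0\}$, and $\xi H=0$ on $\{w=0\}$.
\end{thm}

This contains \cite[Theorem 2]{GM}. There $\Sigma$ is the sphere, the weight lies in $W^{2,\infty}_{\mathrm{loc}}\subset C^1$, is at least $1$ and tends to infinity, and the bound $hA^{1/2}<\sqrt{8\pi}$ is assumed. Moreover, $Q$ is there a weak limit for which no formula is obtained. The existence of minimisers \cite[Proposition 3]{GM} is a separate question, which we do not address.

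The proof in \cite{GM} constructs minimisers of a two-parameter family of penalised problems, using the compactness and regularity theory of Kuwert, Lamm and Li \cite{KLL}. It then estimates the terms of their Euler--Lagrange equations uniformly and passes to two successive limits. We omit all of these steps and work at $f$ itself. The obstacle to doing so is that the obvious variations need not be admissible. Normal variations lose a derivative, and even a smooth variation may make $H$ unbounded, because $\nabla\nu$ need not be bounded. However, the derivative of the map $f\mapsto\xi H$, from $W^{2,3}$ to $L^3$, has finite-dimensional cokernel. We can therefore \emph{prescribe} $\xi H$ for a nearby surface, up to an error in a fixed finite-dimensional space of bounded functions. On that space, smallness in $L^3$ is the same as smallness in $L^\infty$.

The underlying techniques are classical. Combining the Lyusternik--Graves theorem with separation in finite codimension is a standard way to prove multiplier rules in optimal control, and Lemma \ref{lem:sep} is a variant of the smooth-convex principle in \cite[Chapter 1]{IT}. Duality was applied to $L^\infty$ extremal problems for differential operators by Fisher and Jerome \cite{FJ}. For statement 2) we distinguish the cases $\lambda\ne0$ and $\lambda=0$, as is done in \cite{GM}. In the second case we replace the appeal to \cite{Ale,HS} by the short argument behind the Carleman--Bers--Vekua similarity principle \cite{Vek}, after the familiar division by a positive solution (compare \cite{Ale}).

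Section \ref{sec:lin} sets up the variations and computes the linearisation. In Section \ref{sec:mult} we construct $w$ and prove statement 1). Section \ref{sec:beh} treats the zero set of $w$ and proves statement 2).

\section{The Linearised Problem}\label{sec:lin}

\subsection{Notation \& Standard Tools}

We write $\Delta_0$ for the flat Laplacian on $\R^2=\mathbb{C}$ and sum over repeated indices. The induced metric is $g$, the second fundamental form is $\mathrm{II}_{ij}=\partial_{ij}f\cdot\nu$, and $2H=g^{ij}\mathrm{II}_{ij}$. Apart from the Sobolev embeddings and basic linear functional analysis, we use four textbook facts.

\begin{itemize}
\item[(T1)] A H\"older continuous Riemannian metric on a planar domain takes the form $\rho|\mathrm{d}z|^2$, with $\rho$ positive and continuous, after a local $C^1$ change of co-ordinates (Korn--Lichtenstein; see \cite{Chern}).

\item[(T2)] Let $1<r<\infty$, let $B$ be a disc and let $a\in L^r(B)$. The potential $Na(z)=\frac1{2\pi}\int_B\log|z-y|\,a(y)\dd y$ lies in $W^{2,r}(B)$, and $\Delta_0Na=a$ \cite[Theorem 9.9]{GT}. By Weyl's lemma, a distributional solution of $\Delta_0u=a+\partial_ib_i$ with $a,b_i\in L^r_{\mathrm{loc}}$ therefore lies in $W^{1,r}_{\mathrm{loc}}$, and in $W^{2,r}_{\mathrm{loc}}$ if the $b_i$ vanish.

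\item[(T3)] Let $\Psi$ be a $C^1$ map between Banach spaces, defined near $0$, with $\Psi(0)=0$ and $\Psi'(0)$ surjective. Then there is a constant $C$ such that every sufficiently small $y$ equals $\Psi(X)$ for some $X$ with $\norm{X}\le C\norm{y}$ (Lyusternik--Graves; see \cite{Graves}).

\item[(T4)] The gradient of a Sobolev function vanishes almost everywhere on the zero set of that function \cite[Lemma 7.7]{GT}.
\end{itemize}

For $q>2$, local $C^1$ diffeomorphisms of class $W^{2,q}$ are closed under composition and inversion, and they preserve $W^{2,q}$. Hence an immersion which is of class $W^{2,q}$ in some atlas is a $W^{2,q}$ immersion in the graph sense, and that atlas defines the same space $W^{2,q}(\Sigma)$ as the graph charts do.

\begin{lem}\label{lem:iso}
Let $f$ be a $W^{2,3}$ immersion with $H\in L^\infty$. Its positively oriented isothermal charts form a smooth atlas in which $f\in W^{2,q}$, and so $\rho,\nu\in W^{1,q}_{\mathrm{loc}}$, for all $q<\infty$. In particular, $f\in\mathcal{G}$ if $\mathcal{A}[f]=A$.
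\end{lem}

\begin{proof}
In graph charts $g$ is H\"older continuous, so (T1) provides isothermal charts. Their transition maps are holomorphic. The identity $\Delta f=2H\nu$ holds in graph charts, and its weak form
\begin{equation}\label{eq:weakH}
\int_\Sigma\langle\nabla f,\nabla X\rangle\dd\mu=-2\int_\Sigma H\,\nu\cdot X\dd\mu,\qquad X\in C^1(\Sigma,\R^3),
\end{equation}
is invariant under $C^1$ changes of co-ordinates. In an isothermal chart it says that $\Delta_0f=2\rho H\nu\in L^\infty_{\mathrm{loc}}$. Now apply (T2).
\end{proof}

From now on $f$ is the surface in Theorem \ref{thm:main} and $\Sigma$ carries this atlas, so that locally $\Delta=\rho^{-1}\Delta_0$ and $\mathrm{d}\mu=\rho\dd x$. For $X=f$ the left-hand side of \eqref{eq:weakH} equals $2A$. Thus $H\not\equiv0$, and $h>0$.

\subsection{Area-Preserving Variations}

Let $E$ be the Banach space of all maps $\Sigma\to\R^3$ of class $W^{2,3}$. It embeds compactly in $C^1$. For small $X\in E$ we restore the area of the immersion $f+X$ by a dilation, and define
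\[
f_X=\Big(\frac{A}{\mathcal{A}[f+X]}\Big)^{1/2}(f+X),\qquad F(X)=\xi(f_X)\,H[f_X]\in L^3(\Sigma),
\]
where $H[f_X]$ is the mean curvature of $f_X$. Thus $F(0)=\xi H$.

\begin{prop}\label{prop:F}
The map $F$ is of class $C^1$ near $0$ and has the following properties.
\begin{itemize}
\item[(a)] $F'(0)X=\xi\,(\mathcal{L}X+\ell(X)\mathcal{L}f)$, where
\[
\mathcal{L}X=\tfrac12\,\nu\cdot\Delta X+\langle\nabla\nu,\nabla X\rangle+\frac{H\,D\xi\cdot X}{\xi},\qquad \ell(X)=\frac1A\int_\Sigma H\,\nu\cdot X\dd\mu .
\]
\item[(b)] The range of $F'(0)$ is closed and has finite codimension in $L^3$.
\item[(c)] There is a constant $C$ such that $\norm{F(X)}_{L^\infty}\ge h-C\norm{X}_E^2$ for all small $X$ with $F(X)\in L^\infty$.
\end{itemize}
\end{prop}

\begin{proof}
In a chart, the weighted mean curvature of an immersion $\tilde f$ has the form $c^{ij}(\tilde f,\partial\tilde f)\cdot\partial_{ij}\tilde f$ with $C^1$ functions $c^{ij}$. Since $E\subset C^1$, this is a $C^1$ map from a neighbourhood of $f$ in $E$ to $L^3$. The area is $C^1$ for the same reason. Hence $X\mapsto f_X$ and $F$ are $C^1$.

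(a) Let a dot denote the derivative along $f+tX$ at $t=0$. Then
\[
\dot g_{kl}=\partial_kX\cdot\partial_lf+\partial_kf\cdot\partial_lX,\qquad \dot\nu=-g^{kl}(\partial_kX\cdot\nu)\,\partial_lf .
\]
Using $\Gamma_{ij}^k=g^{kl}\partial_{ij}f\cdot\partial_lf$ and $\partial_i\nu=-g^{jl}\mathrm{II}_{ij}\partial_lf$, we obtain
\[
2\dot H=g^{ij}(\partial_{ij}X-\Gamma^k_{ij}\partial_kX)\cdot\nu-g^{ik}g^{jl}\dot g_{kl}\mathrm{II}_{ij}
=\nu\cdot\Delta X+2\langle\nabla\nu,\nabla X\rangle .
\]
So the derivative of the weighted mean curvature in the direction $X$ is $\xi\mathcal{L}X$. By \eqref{eq:weakH} we have $\dot{\mathcal{A}}=-2A\,\ell(X)$. The derivative of $X\mapsto f_X$ at $0$ is therefore $X\mapsto X+\ell(X)f$, and (a) follows from the chain rule.

(b) By the Lax--Milgram theorem and (T2), the operator $\Delta-1\colon W^{2,3}(\Sigma)\to L^3(\Sigma)$ is an isomorphism. For $a\in L^3$ let $Sa=(\Delta-1)^{-1}(2a\nu/\xi)\in E$. Then
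\[
\tfrac12\,\xi\,\nu\cdot\Delta Sa=a+\tfrac12\,\xi\,\nu\cdot Sa .
\]
As $\nabla\nu$ and $\mathcal{L}f$ lie in $L^3$, part (a) gives $\norm{F'(0)Sa-a}_{L^3}\le C\norm{Sa}_{C^1}$. Thus $F'(0)S$ is a compact perturbation of the identity of $L^3$, and its range is closed and of finite codimension. Any subspace containing this range has the same two properties.

(c) If $F(X)$ is bounded, then so is $H[f_X]$, and Lemma \ref{lem:iso} applied to $f_X$ shows that $f_X\in\mathcal{G}$. We may thus take $\tilde f=f_X$ in Definition \ref{def:W}. The claim follows, because $\dist(f_X(x),f(\Sigma))\le|f_X(x)-f(x)|\le C\norm{X}_E$.
\end{proof}

\section{Construction of the Multiplier}\label{sec:mult}

\subsection{Separation in the Cokernel}

The next lemma is the central step. It uses only that $F$ is $C^1$ and satisfies (b) and (c).

\begin{lem}\label{lem:sep}
There exists $m\in L^{3/2}(\Sigma)\setminus\{0\}$ such that $m\,F(0)=h|m|$ almost everywhere and
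\[
\int_\Sigma m\,F'(0)X\dd\mu=0\qquad\text{for all }X\in E.
\]
\end{lem}

\begin{proof}
Write $u=F(0)$, let $R$ be the range of $F'(0)$, and let $\pi\colon L^3\to L^3/R$ be the quotient map. The subspace $\pi(L^\infty)$ is dense in the finite-dimensional space $L^3/R$, so it is the whole space. Hence $L^3=R\oplus Z$ for some finite-dimensional $Z\subset L^\infty$. Let $P$ be the bounded projection onto $R$ along $Z$.

We claim that $\pi(u)$ does not belong to the convex set
\[
\mathcal{C}=\{\pi(v):\norm{v}_{L^\infty}<h\}.
\]
Suppose instead that $v-u\in R$ and $\norm{v}_{L^\infty}<h$. The map $\Psi(X)=P(F(X)-u)$ has the surjective derivative $F'(0)\colon E\to R$ at $0$. For small $t>0$, (T3) gives $X_t\in E$ with $\norm{X_t}_E=O(t)$ and $\Psi(X_t)=t(v-u)$. This means that
\[
F(X_t)=(1-t)u+tv+e_t,\qquad e_t=(I-P)(F(X_t)-u)\in Z .
\]
Since $(I-P)F'(0)=0$, we have $\norm{e_t}_{L^3}=o(t)$. All norms on $Z$ are equivalent, so also $\norm{e_t}_{L^\infty}=o(t)$. In particular $F(X_t)$ is bounded, and (c) yields
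\[
h-O(t^2)\le\norm{F(X_t)}_{L^\infty}\le h-t\,(h-\norm{v}_{L^\infty})+o(t).
\]
This is impossible for small $t$, and the claim is proved.

In a finite-dimensional space, a point outside a non-empty convex set can be weakly separated from it. So there is a linear functional $\Lambda\neq0$ on $L^3/R$ with $\Lambda\le\Lambda(\pi(u))$ on $\mathcal{C}$. Represent $\Lambda\circ\pi$ by $m\in L^{3/2}\setminus\{0\}$. Then $m$ annihilates $R$, and
\[
h\int_\Sigma|m|\dd\mu=\sup_{\norm{v}_{L^\infty}<h}\int_\Sigma mv\dd\mu\le\int_\Sigma mu\dd\mu .
\]
As $mu\le h|m|$ almost everywhere, this forces $mu=h|m|$ almost everywhere.
\end{proof}

Set $w=\xi m\in L^{3/2}\setminus\{0\}$ and $\lambda=-A^{-1}\int_\Sigma w\,\mathcal{L}f\dd\mu$. Then $w\,\xi H=h|w|$, and multiplication by $\sgn w$ gives \eqref{eq:main2}. By Proposition \ref{prop:F}(a), the other conclusion of the lemma reads
\begin{equation}\label{eq:veryweak}
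\int_\Sigma w\,\mathcal{L}X\dd\mu=\lambda\int_\Sigma H\,\nu\cdot X\dd\mu\qquad\text{for all }X\in E.
\end{equation}

\subsection{Regularity of $w$}

Equation \eqref{eq:main1} is the normal component of \eqref{eq:veryweak}. Normal fields need not belong to $E$, but they can be used as test functions once $w$ is known to have one derivative.

\begin{prop}\label{prop:reg}
The function $w$ lies in $W^{2,q}(\Sigma)$ for all $q<\infty$ and satisfies \eqref{eq:main1}.
\end{prop}

\begin{proof}
We work locally in an isothermal chart, where \eqref{eq:veryweak} says that
\begin{equation}\label{eq:vector}
\tfrac12\Delta_0(w\nu)-\partial_i(w\,\partial_i\nu)=\rho H\Big(\lambda\nu-\frac{w\,D\xi}{\xi}\Big)
\end{equation}
in the sense of distributions. Since $w\in L^{3/2}$ and $\partial_i\nu\in L^{12}$, both $w\,\partial_i\nu$ and the right-hand side lie in $L^{4/3}$. By (T2), $w\nu\in W^{1,4/3}\subset L^4$, and hence $w=(w\nu)\cdot\nu\in W^{1,4/3}$.

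The left-hand side of \eqref{eq:vector} can now be written as $\frac12\partial_i(\nu\,\partial_iw-w\,\partial_i\nu)$, the divergence of an $L^{4/3}$ field. By density we may test the equation with $\phi\nu\in W^{1,4}$, where $\phi\in C_c^\infty$. Since $\nu\cdot\partial_i\nu=0$, the result is
\[
\int\Big(-\tfrac12\,\partial_iw\,\partial_i\phi+\tfrac12\,(\partial_i\nu\cdot\partial_i\nu)\,w\phi\Big)\dd x
=\int\rho H\Big(\lambda-\frac{w\,D\xi\cdot\nu}{\xi}\Big)\phi\dd x .
\]
We have $\partial_i\nu\cdot\partial_i\nu=\rho(\kappa_1^2+\kappa_2^2)=\rho(4H^2-2K)$. Thus, weakly,
\[
\tfrac12\Delta_0w=\rho\,(\lambda H-Qw).
\]
Because $w\in L^4$, the right-hand side is in $L^3$, and (T2) gives $w\in W^{2,3}\subset L^\infty$. The right-hand side is then in $L^q$ for every $q<\infty$. So $w\in W^{2,q}$, and \eqref{eq:main1} holds almost everywhere.
\end{proof}

This proves statement 1) of Theorem \ref{thm:main}.

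\section{Behaviour of $\infty$-Willmore Surfaces}\label{sec:beh}

It remains to determine $H$ on the zero set of $w$. When $\lambda=0$ we need the following known unique continuation property, whose proof we include.

\begin{lem}\label{lem:ucp}
Let $w\in W^{2,3}_{\mathrm{loc}}$ and $V\in L^3_{\mathrm{loc}}$ be real-valued functions on an open subset of $\mathbb{C}$, with $\Delta_0w=Vw$. Then every point is the centre of a disc $B$ on which either $w\equiv0$ or $w\neq0$ almost everywhere.
\end{lem}

\begin{proof}
By H\"older's inequality, the operator $T\psi=N(V\psi)$ on $L^\infty(B)$ has norm at most $1/3$ if $B$ is small. Then $\psi=\sum_{k\ge0}T^k1$ satisfies $\psi\ge1/2$ and $\psi=1+N(V\psi)$. By (T2), $\psi\in W^{2,3}(B)\subset C^1(\overline B)$ and $\Delta_0\psi=V\psi$. The quotient $u=w/\psi\in W^{2,3}(B)$ therefore solves
\[
\psi\,\Delta_0u=-2\,\partial_i\psi\,\partial_iu .
\]
As $u$ is real, $\zeta=\partial_zu$ satisfies $|\partial_{\bar z}\zeta|\le C|\zeta|$. In other words, $\partial_{\bar z}\zeta=b\zeta$ for some $b\in L^\infty(B,\mathbb{C})$. The function $s=4\,\partial_zNb\in W^{1,3}(B)$ has $\partial_{\bar z}s=b$, so $e^{-s}\zeta$ is holomorphic by Weyl's lemma.

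Suppose that $w$ vanishes on a subset of $B$ of positive measure. By (T4), $\zeta$ vanishes almost everywhere on that subset, so $e^{-s}\zeta\equiv0$. Hence $u$ is constant on $B$, and the constant is $0$.
\end{proof}

\begin{proof}[Proof of statement 2) of Theorem \ref{thm:main}]
On $\{w\ne0\}$, equation \eqref{eq:main2} gives $\xi H=h\sgn w$ almost everywhere. Applying (T4) to $w$ and then to its first derivatives, we see that $\Delta w=0$ almost everywhere on $\{w=0\}$. By \eqref{eq:main1}, $\lambda H=0$ almost everywhere on this set. This settles the case $\lambda\ne0$.

If $\lambda=0$, then Lemma \ref{lem:ucp} applies in each isothermal chart with $V=-2\rho Q$. The points near which $w\equiv0$, and the points near which $w\ne0$ almost everywhere, thus form two disjoint open sets covering $\Sigma$. Since $\Sigma$ is connected and $w\not\equiv0$, the first set is empty. So $\{w=0\}$ is a null set, and the proof is complete.
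\end{proof}

\end{document}
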